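\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step~#1. #2.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{Short and Long Memory in Recurrent Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recurrent neural networks with bounded activations are commonly thought to generate only short memory. We show that this is true for almost all weights and false in general. With additive output noise, tanh RNNs, GRUs and LSTMs of any size are geometrically ergodic for all weights outside a closed null set. No bound on the weights or on the forget gates is needed. At exceptional weights, a four-unit RNN, a four-unit GRU and a single LSTM cell have stationary ergodic solutions whose autocorrelations are asymptotic to \(Cj^{-\gamma}\), for any prescribed \(\gamma>0\). This answers the question of Zhao et al.\ (2020) and shows that their short-memory theorem does not hold as stated. The constructions also apply to language models on two tokens. There, two neurons suffice for the mutual information to decay as a power law with any exponent.
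\end{abstract}

\section{Introduction}

Text, music and financial series often show dependence that decays like a power of the lag. Recurrent neural networks are standard models for such data. The simplest one generates a series \((Y_t)\) by
\[
 Y_t=g(h_t)+\varepsilon_t,\qquad h_{t+1}=\tanh(Wh_t+UY_t+b),
\]
where \(h_t\) is a finite-dimensional hidden state and \((\varepsilon_t)\) is iid noise. The gated recurrent unit (GRU) and the long short-term memory network (LSTM) add gates to this recursion in order to retain information for longer.

\citet{zhao2020} asked whether these processes can have long memory in the statistical sense, that is, nonsummable autocorrelations. They describe their answer as partial, and it is negative. In particular, they state that a network with bounded activations is geometrically ergodic whenever the noise has a positive continuous density and finite variance. \citet{shen2019} proves that mutual information decays exponentially in linear recurrent networks, observes the same decay in trained nonlinear ones, and leaves the nonlinear theory open. The tests of \citet{greaves2019} point in the same direction. Is short memory forced by the architecture?

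Two features make the question hard. First, the noise enters through the output only, and the hidden state is a deterministic function of the past. A positive noise density therefore does not make the state process irreducible. Large weights also rule out arguments based on contraction. Second, the usual sources of long memory are absent. The state has finite dimension, the activations are bounded and analytic, and the noise may be Gaussian or binary.

We settle the question for all three architectures. Under additive noise, we obtain
\[
\begin{array}{ll}
\text{for almost all weights:} & |\Cov(Y_0,Y_j)|\leq C\varrho^j\ \text{ for some }\varrho<1,\\[3pt]
\text{for every }\gamma>0\text{ and suitable weights:} & \Cov(Y_0,Y_j)\sim Cj^{-\gamma}\ \text{ with }C>0.
\end{array}
\]
The second statement gives long memory when \(\gamma\leq1\). It holds with at most four units, and it also holds when the output is a token drawn from a softmax distribution. To our knowledge, these are the first proofs of long memory for the standard RNN, GRU and LSTM architectures.

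Section~\ref{sec:main} states the results and compares them with earlier work. Section~\ref{sec:conclusion} concludes. The proofs are in the appendices.

\section{Recurrent network processes}
\label{sec:main}

\subsection{The setting}

Let \(\sigma(u)=1/(1+e^{-u})\). Scalar functions act coordinatewise, and \(\odot\) is the coordinatewise product. A network has \(q\) units and output \(Y_t\in\R^d\). Each gate \(a\in\{r,u,f,i,o\}\) has the form \(a_t=\sigma(W_ah_t+U_aY_t+b_a)\). The three updates are
\begin{align}
 \text{RNN:}\quad &h_{t+1}=\tanh(Wh_t+UY_t+b),\label{eq:rnn}\\
 \text{GRU:}\quad &h_{t+1}=(1-u_t)\odot h_t+u_t\odot\tanh\bigl(W(r_t\odot h_t)+UY_t+b\bigr),\label{eq:gru}\\
 \text{LSTM:}\quad &c_{t+1}=f_t\odot c_t+i_t\odot\tanh(Wh_t+UY_t+b),\qquad h_{t+1}=o_t\odot\tanh c_{t+1}.\label{eq:lstm}
\end{align}
The \emph{state} \(S_t\) is \(h_t\in[-1,1]^q\) for the RNN and the GRU, and \((c_t,h_t)\in\R^q\times[-1,1]^q\) for the LSTM. We collect the matrices and biases of the update in a vector \(w\), the \emph{weights}, and write \(S_{t+1}=F_w(S_t,Y_t)\).

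Let \(g:[-1,1]^q\to\R^d\) be continuous. An \emph{additive output} is
\begin{equation}
 Y_t=g(h_t)+\varepsilon_t,
 \label{eq:additive}
\end{equation}
where the \(\varepsilon_t\) are iid and \(\varepsilon_t\) is independent of \(S_t\) and the past. This is the model of \citet{zhao2020}. A \emph{binary output} has \(d=1\), \(Y_t\in\{-1,1\}\) and
\begin{equation}
 \Pr(Y_t=1\mid S_t,\ \text{past})=\sigma(2g(h_t)).
 \label{eq:binary}
\end{equation}
This is a softmax language model on two tokens. In both cases \((S_t)\) is a Markov chain, whose kernel we denote by \(P\).

By a stationary solution we mean a strictly stationary process \(((S_t,Y_t))_{t\in\mathbb Z}\) that obeys the update and the output rule. For \(d=1\), let \(\rho(j)=\Cov(Y_0,Y_j)/\Var(Y_0)\). The solution has \emph{short memory} if \(\sum_j|\rho(j)|<\infty\) and \emph{long memory} if \(\sum_j\rho(j)=\infty\). We write \(I(Y_0;Y_j)\) for the mutual information, with natural logarithms, and \(\|\mu-\mu'\|_{\rm TV}=\sup_A|\mu(A)-\mu'(A)|\).

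\subsection{Away from the exceptional weights}

We begin with the noise condition of \citet{zhao2020}.

\begin{assumption}
\label{ass:noise}
The output is additive, \(\varepsilon_0\) has a continuous and strictly positive density on \(\R^d\), and \(\E|\varepsilon_0|^2<\infty\).
\end{assumption}

A large positive input followed by a large negative one drives every gate to both of its extremes. If no input weight vanishes, this erases the state, however large the recurrent weights are. The following theorem rests on this reset. Put \(V=1\) for the RNN and the GRU, and \(V(c,h)=1+\sum_k|c_k|\) for the LSTM.

\begin{theorem}
\label{thm:generic}
For each architecture and all \(q,d\geq1\), there is an open set \(\mathcal W\) of weights whose complement has Lebesgue measure zero and which has the following property. For every \(w\in\mathcal W\), every continuous \(g\) and every noise satisfying Assumption~\ref{ass:noise}, the stationary solution exists and is unique in law, and there are \(C<\infty\) and \(\varrho<1\) such that
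\begin{enumerate}
\item[(a)] \(\|P^j(s,\cdot)-\pi\|_{\rm TV}\leq CV(s)\varrho^j\) for all \(s\) and \(j\), where \(\pi\) is the law of \(S_0\);
\item[(b)] \((Y_t)\) is geometrically \(\beta\)-mixing and \(|\Cov(Y_0,Y_j)|\leq C\varrho^j\);
\item[(c)] \(I(Y_0;Y_j)\leq C\varrho^j\) for \(j\geq1\) if the noise is Gaussian.
\end{enumerate}
\end{theorem}

Part~(c) extends the exponential decay in \citet{shen2019} from linear networks to almost all nonlinear ones. For the RNN, there is also a condition that can be read off the weights.

\begin{theorem}
\label{thm:explicit}
Consider the RNN~\eqref{eq:rnn} under Assumption~\ref{ass:noise}. Suppose that \(W\) is invertible and that the entries of some column of \(U\) are nonzero and have distinct absolute values. Then the conclusions of Theorem~\ref{thm:generic} hold for every \(b\) and every continuous \(g\).
\end{theorem}

\subsection{At the exceptional weights}

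The mechanism behind long memory is clearest in a two-unit RNN with binary output. Put \(u=\frac12\log3\), so that \(\tanh u=1/2\), and let
\begin{equation}
 z_t=\tfrac43(h_{t,1}+h_{t,2}),\qquad
 h_{t+1}=\bigl(\tanh(z_t-uY_t),\ \tanh(uY_t)\bigr),\qquad
 g(h_t)=\theta z_t.
 \label{eq:two}
\end{equation}
The addition formula for \(\tanh\) gives, for \(z_t>0\),
\begin{equation}
 \frac1{z_{t+1}}=\coth z_t-\frac{Y_t}2.
 \label{eq:reciprocal}
\end{equation}
Thus \(X_t=1/z_t\) moves by approximately \(\pm1/2\) when it is large, and its drift is approximately \(-(\theta/2-1/3)/X_t\). For \(\theta>11/12\), this weak pull makes the process stationary, but it permits very long excursions. During an excursion the tokens are nearly fair, whereas their stationary mean is positive.

\begin{theorem}
\label{thm:two}
Let \(\theta>11/12\) and \(\gamma=2\theta-11/6\). The network~\eqref{eq:two} with binary output has a stationary solution with \(z_0>0\), unique in law among such solutions. This solution is ergodic, and for some \(C>0\),
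\[
 \rho(j)\sim Cj^{-\gamma},\qquad I(Y_0;Y_j)\sim\tfrac12C^2j^{-2\gamma},\qquad j\to\infty.
\]
From every initial state with \(z_0>0\), the finite-dimensional distributions of \((Y_{t+k})_{k\geq0}\) converge to those of this solution as \(t\to\infty\).
\end{theorem}

The parameter \(\theta\) is the inverse sampling temperature. The power law therefore holds on a whole interval of temperatures, and the memory is long for \(11/12<\theta\leq17/12\). For example, \(\gamma=0.2\) gives the exponent \(0.4\) of the mutual information in the binary training data of \citet{shen2019}.

The next result covers all three architectures and both kinds of output.

\begin{assumption}
\label{ass:symmetric}
We have \(d=1\). Either the output is binary, or Assumption~\ref{ass:noise} holds and the noise density is symmetric and nonincreasing on \([0,\infty)\).
\end{assumption}

Gaussian, Laplace and logistic noise of any scale satisfy this assumption.

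\begin{theorem}
\label{thm:long}
Suppose Assumption~\ref{ass:symmetric} holds, and let \(\gamma>0\). There are an RNN with four units, a GRU with four units and an LSTM with one cell, all with linear \(g\), each of which has a stationary ergodic solution with the following properties.
\begin{enumerate}
\item[(a)] \(\rho(j)\sim Cj^{-\gamma}\) as \(j\to\infty\), for some \(C>0\). In particular, the solution has long memory if \(\gamma\leq1\).
\item[(b)] If the output is binary, then \(I(Y_0;Y_j)\sim\frac12C^2j^{-2\gamma}\).
\item[(c)] From every initial state in a nonempty open set, the finite-dimensional distributions of \((Y_{t+k})_{k\geq0}\) converge to those of this solution as \(t\to\infty\).
\end{enumerate}
\end{theorem}

The weights are given in Appendix~\ref{app:constructions}. For \(0<\gamma<1\), part~(a) shows that \(\Var(Y_1+\dots+Y_n)\) is asymptotic to a positive multiple of \(n^{2H}\) with \(H=1-\gamma/2\). Every Hurst exponent in \((1/2,1)\) is therefore attained. Each network in Theorems~\ref{thm:two} and~\ref{thm:long} also has a trivial stationary solution with iid outputs. In~\eqref{eq:two}, this is the solution with \(z_t=0\).

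\subsection{Connections with related models}

\paragraph{Ergodicity of neural time series models.}
Theorem~1 of \citet{zhao2020} asserts geometric ergodicity, and hence short memory, under Assumption~\ref{ass:noise} whenever the noiseless transition map \(\mathcal M\) satisfies \(\|\mathcal M(x)\|\leq a\|x\|+b\) with \(a<1\). For a tanh RNN this map is bounded. The RNN in Theorem~\ref{thm:long} is therefore a counterexample. After \(g\) is truncated outside its range, it is also a counterexample to their Corollary~1, which concerns bounded activation and output functions. Theorem~\ref{thm:generic} recovers their conclusion for almost all weights, and it needs no condition on the LSTM forget gate.

\citet{trapletti2000} prove geometric ergodicity for feedforward networks applied to finitely many lagged outputs. In those models the noise reaches every state coordinate directly. \citet{miller2019} study recurrent networks that are contractions. Our proof of Theorem~\ref{thm:generic} follows the control-theoretic approach of \citet[Chapter~7]{meyn1993}. The rank argument for Theorem~\ref{thm:explicit} belongs to the accessibility theory of \citet{albertini1995}; we include a short proof of the case that we need.

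\paragraph{Power laws in sequence models.}
\citet{lin2017} show that mutual information cannot decay as a power law in finite-state Markov models, and they argue heuristically that deep LSTMs can produce such decay. Theorems~\ref{thm:two} and~\ref{thm:long} show that one layer is enough. \citet{song2026} quantifies the state dimension that linear recurrences need in order to approximate algebraic memory. In our nonlinear examples, the dimension is fixed and the power law holds at arbitrarily large lags.

\paragraph{Intermittency.}
Neutral fixed points give polynomial decay of correlations for deterministic maps \citep{sarig2002,gouezel2004}. \citet{ruseckas2013} study random maps of the local form \(z\mapsto z+\xi z^2+az^3\). By simulation and diffusion approximation, they find power-law spectra over a finite range of frequencies. Our networks have this local form, with the cubic term tuned through the output feedback.

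\paragraph{Chains with asymptotically zero drift.}
The process \((X_t)\) in~\eqref{eq:reciprocal} is of the type introduced by \citet{lamperti1963}. For one-dimensional chains of this type, \citet{denisov2013} obtain the stationary tail, and \citet{bertoin2016} obtain inverse gamma limits for hitting times. \citet{lu2026} prove long memory for a softplus count model, which can be read as a one-unit recurrent network with unbounded state and unbounded noise variance. They pass to a coordinate with asymptotically zero drift and combine its stationary tail with monotonicity, which gives a lower bound on the autocorrelations. Lemma~\ref{lem:lamperti} uses the same two ingredients and gives the exact asymptotics. We prove it in full, because the relevant coordinate of the LSTM is not itself a Markov chain.

\section{Conclusion}
\label{sec:conclusion}

Finite dimension and bounded activations do not force short memory. Very small RNNs, GRUs and LSTMs generate every power-law exponent. With additive noise, however, they can do so only on a null set of weights. Short memory is thus the typical behavior of these networks, although it is not a limit on what they can represent.

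Our generic result relies on unbounded noise. We do not know whether power-law decay is also confined to a null set of weights when the output alphabet is finite. We have also not determined the smallest widths for which Theorem~\ref{thm:long} holds.

\appendix

\section{Proofs of the short-memory results}

\subsection{Common tools}

Let \(n\in\{q,2q\}\) be the dimension of the state. Write \(F_w^N(s;y_0,\dots,y_{N-1})\) for the state reached from \(s\) with inputs \(y_0,\dots,y_{N-1}\). This function is defined and real analytic for all real values of \(w\), \(s\) and the inputs. Let \(e_k\) denote the \(k\)th coordinate vector.

We use Harris' theorem in the form of \citet[Theorem~1.2]{hairer2011}. Suppose that a Markov kernel \(Q\) satisfies \(QV\leq aV+K\) with \(V\geq0\) and \(a<1\). Suppose also that, for some \(R>2K/(1-a)\), there are \(\epsilon>0\) and a probability measure \(\mu\) with \(Q(s,\cdot)\geq\epsilon\mu\) on \(\{V\leq R\}\). Then \(Q\) has a unique invariant law \(\pi\), and \(\|Q^j(s,\cdot)-\pi\|_{\rm TV}\leq C(1+V(s))\varrho^j\) for some \(\varrho<1\). The drift inequality also gives \(\pi(V)<\infty\).

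\begin{lemma}
\label{lem:harris}
Suppose Assumption~\ref{ass:noise} holds and there is a point \(s^*\) with the following properties.
\begin{enumerate}
\item[(R)] \(F_w^2(s;Le_1,-Le_1)\to s^*\) as \(L\to\infty\), uniformly on compact sets of states.
\item[(A)] For some \(N\), the derivative of \(y\mapsto F_w^N(s^*;y)\) has rank \(n\) at some point \(y^*\).
\end{enumerate}
Then the conclusions of Theorem~\ref{thm:generic} hold.
\end{lemma}

\begin{proof}
\step{1}{Minorization}
The function \(g\) is bounded. Hence, for each \(k\), the density of \((Y_0,\dots,Y_{k-1})\) given \(S_0=s\) is bounded below by a positive constant on each bounded set, uniformly in \(s\).

By (A), we can split the input coordinates as \(y=(y',y'')\), with \(y'\in\R^n\), so that \(\partial_{y'}F_w^N\) is invertible at \((s^*,y^*)\). The map \((s,y',y'')\mapsto(s,F_w^N(s;y),y'')\) is then a diffeomorphism, with bounded Jacobian, from a bounded neighborhood of \((s^*,y^*)\) onto a product of open balls \(O\times B\times B''\). Here \(O\) is centered at \(s^*\). A change of variables gives \(\epsilon>0\) such that
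\[
 P^N(s,A)\geq\epsilon\operatorname{Leb}(A\cap B)
\]
for every state \(s\in O\) and every Borel set \(A\).

Let \(\mathcal K\) be a compact set of states. By (R) and continuity, there is a ball of input pairs all of which take \(\mathcal K\) into \(O\). Thus \(\inf_{\mathcal K}P^2(s,O)>0\), and \(P^{N+2}\) satisfies a minorization on \(\mathcal K\).

\step{2}{Drift}
For the RNN and the GRU, the state space is compact and \(V=1\). For the LSTM, \(|c_{1,k}|\leq f_{0,k}|c_{0,k}|+1\) and \(f_{0,k}\leq\sigma(C+C|\varepsilon_0|)\). Therefore
\[
 PV\leq aV+q+1,\qquad a=\E\sigma(C+C|\varepsilon_0|)<1.
\]
The sublevel sets of \(V\) are compact, so Harris' theorem applies to \(P^{N+2}\). If \(\pi\) is its invariant law, then \(\pi P\) is also invariant for \(P^{N+2}\), and hence \(\pi P=\pi\). Since \(P\) contracts total variation, this proves existence, uniqueness and part~(a).

\step{3}{Dependence of the outputs}
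Put \(\delta_j(s)=\|P^{j-1}(s,\cdot)-\pi\|_{\rm TV}\). Given the past through time zero, the outputs from time \(j\) onward are generated from a state with law \(P^{j-1}(S_1,\cdot)\). The \(\beta\)-mixing coefficient at lag \(j\) is therefore at most \(\pi(\delta_j)\leq C\varrho^j\). Similarly,
\[
 |\Cov(Y_0,Y_j)|\leq C\E[|Y_0|\delta_j(S_1)]\leq C\varrho^j,
\]
because \(V(S_1)\leq V(S_0)+q\) and \(\E[|Y_0|\mid S_0]\) is bounded. This proves (b).

For (c), let \(p^+(y)\) and \(p^-(y)\) be the supremum and infimum over \(h\) of the noise density at \(y-g(h)\). The density of \(Y_j\) is at least \(p^-\), and its conditional density given \(S_1=s\) differs from it by at most \(\delta_j(s)p^+\). The data-processing inequality and the bound of relative entropy by the \(\chi^2\)-divergence give
\[
 I(Y_0;Y_j)\leq I(S_1;Y_j)\leq\pi(\delta_j^2)\int\frac{p^+(y)^2}{p^-(y)}\,dy.
\]
The integral is finite for Gaussian noise, and \(\delta_j^2\leq\delta_j\).
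\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}

\begin{proof}
\step{1}{The reset}
Suppose that the first column of every input matrix has no zero entry. This defines an open set of weights of full measure. Apply the inputs \(Le_1\) and \(-Le_1\), and let \(L\to\infty\). Uniformly in \(h\), each gate coordinate tends to one at one of the two steps and to zero at the other. Each coordinate of the \(\tanh\) term that contains \(UY_t\) tends to \(1\) or \(-1\) at each step.

For the RNN, the limiting state lies in \(\{-1,1\}^q\). For the GRU, each unit is overwritten at one step and unchanged at the other, so the same is true. For the LSTM, each forget gate erases the initial cell value at one of the steps, and each input gate is open at exactly one step. The limit therefore has \(c_k\in\{-1,0,1\}\) and \(h_k\in\{0,\tanh c_k\}\). In every case (R) holds, and \(s^*\) belongs to a finite set \(\Sigma\) that does not depend on \(w\).

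\step{2}{One controllable network}
We find weights \(w^0\) such that \(F_{w^0}(\cdot,0)\) has a fixed point \(\bar s\) that attracts every state, and
\begin{equation}
 \det[B,AB,\dots,A^{n-1}B]\neq0,
 \label{eq:kalman}
\end{equation}
where \(A\) and \(B\) are the derivatives of \(F_{w^0}\) at \((\bar s,0)\) with respect to the state and the first input coordinate.

For the RNN, take \(W\) diagonal with distinct entries in \((0,1)\), take the first column of \(U\) equal to \(\mathbf1=(1,\dots,1)^\top\), and set the other weights to zero. Then \(\bar s=0\), \(A=W\) and \(B=\mathbf1\). The same choice for the GRU gives \(\bar s=0\), \(A=I/2+W/4\) and \(B=\mathbf1/2\). Both maps are contractions, and \eqref{eq:kalman} is a Vandermonde determinant up to a nonzero factor.

For the LSTM, take uncoupled cells with updates
\[
 c_k'=f_kc_k+\tfrac12\tanh(1+y_1),\qquad h_k'=\sigma(w_kh_k)\tanh c_k',
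\]
where the constants \(f_k\in(1/2,1)\) are distinct and \(w_k\in(0,1)\). With zero input, \(c_k\) converges to some \(\bar c_k>0\). The map \(h\mapsto\sigma(w_kh)\tanh c\) is a uniform contraction, so \(h_k\) converges to some \(\bar h_k\). The \(k\)th blocks of \(A\) and \(B\) are
\[
 A_k=\begin{pmatrix}f_k&0\\ \kappa_kf_k&a_k\end{pmatrix},\qquad
 B_k=\frac{\sech^2(1)}2\begin{pmatrix}1\\ \kappa_k\end{pmatrix},
\]
where \(\kappa_k=\sigma(w_k\bar h_k)\sech^2\bar c_k>0\) and \(a_k=w_k\sigma'(w_k\bar h_k)\tanh\bar c_k\in(0,w_k/4]\). The determinant of \([B_k,A_kB_k]\) is a positive multiple of \(a_k\kappa_k\). Choose the \(w_k\) successively with \(w_{k+1}<a_k\). Then \(A\) has \(2q\) distinct eigenvalues, and \(B\) has a nonzero component along each eigenvector. This gives~\eqref{eq:kalman}.

\step{3}{Analyticity}
For \(N\geq n\), let \(D_N(w,s)\) be the Jacobian determinant of \(F_w^N(s;y)\) at \(y=0\) with respect to the first coordinates of the last \(n\) inputs. By Step~2, \(|D_N(w^0,s)|\) converges to the absolute value of the determinant in~\eqref{eq:kalman} for every \(s\in\Sigma\). Hence, for some \(N\), the real-analytic function
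\[
 w\mapsto\prod_{s\in\Sigma}D_N(w,s)
\]
is not identically zero. Its zero set is closed and has measure zero. Let \(\mathcal W\) consist of the weights in Step~1 that lie outside this zero set. Conditions (R) and (A) hold on \(\mathcal W\), and Lemma~\ref{lem:harris} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}

\begin{proof}
We may assume that the column in question, \(u\), is the first one. Condition (R) holds as in the preceding proof. To verify (A), start at \(s^*\) and use inputs \(y_te_1\) with \(y_t\in\R\). Write \(h_t=\tanh a_t\) for \(t\geq1\), and let \(R_t\) be the range of the derivative of \(a_t\) with respect to \((y_0,\dots,y_{t-1})\). With \(D(a)=\operatorname{diag}(\sech^2a_k)\),
\[
 R_1=\R u,\qquad R_{t+1}=\R u+WD(a_t)R_t.
\]
In particular, \(R_t\) does not depend on \(y_{t-1}\).

Choose \(N\) and \(y_0,\dots,y_{N-1}\) to maximize \(\dim R_N\). Since \(WD(a_t)\) is invertible, every continuation of these inputs satisfies \(R_{t+1}=WD(a_t)R_t\) for \(t\geq N\). Let \(E\) be the intersection of the spaces \(R_t\) over all \(t\geq N+1\) and all continuations. Then \(u\in E\).

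Take \(v\in E\) and \(t\geq N+1\). For every value of \(y_{t-1}\), we have \(D(a_t)^{-1}W^{-1}v\in R_t\). The diagonal entries of \(D(a_t)^{-1}\) have the form \(\cosh^2(\alpha_k+u_ky_{t-1})\). They grow at distinct exponential rates, so they are linearly independent functions of \(y_{t-1}\). It follows that \(e_k\in R_t\) whenever \((W^{-1}v)_k\neq0\).

Thus \(W^{-1}E\) is contained in the span \(E_0\) of the coordinate vectors that lie in \(E\). Comparing dimensions gives \(E=E_0\). Since \(u\in E\) has no zero entry, \(E=\R^q\). This proves (A), and Lemma~\ref{lem:harris} applies.
\end{proof}

\section{Proofs of the long-memory results}

\subsection{Common tools}

In this subsection, \((S_t)\) is any Markov chain with Feller kernel \(P\) on a Borel set \(\cS\subset\R^k\), ordered coordinatewise. Given \(S_t\) and the past, the pair \((Y_t,S_{t+1})\) has a law that depends only on \(S_t\), and \(Y_t\) is real. Let \(x:\cS\to[x_0,\infty)\), with \(x_0>0\), be continuous and have compact sublevel sets. Put \(X_t=x(S_t)\) and \(\Delta=X_1-X_0\). A subscript \(s\) means that \(S_0=s\), and we abbreviate \(x(s)\) to \(x\). ``Increasing'' is meant in the weak sense.

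\begin{lemma}
\label{lem:lamperti}
Suppose that the following conditions hold for some \(\gamma,v,B>0\).
\begin{enumerate}
\item[(L1)] \(|\Delta|\leq B\), and uniformly in \(s\),
\[
 \E_s\Delta=-\frac{(\gamma+1/2)v}{x}+O(x^{-2}),\qquad \E_s\Delta^2=v+O(x^{-1}).
\]
\item[(L2)] \(\Pr_s(\Delta>0)>0\) for every \(s\).
\item[(L3)] \(P\) maps bounded measurable increasing functions to increasing functions. For each \(R\) there is \(R'\) such that \(x(s)\geq R'\) and \(x(s')\leq R\) imply \(s\leq s'\).
\item[(L4)] \(m(s)=\E_sY_0\) is positive and increasing, \(m(s)\to0\) as \(x(s)\to\infty\), and \(\sup_s\E_sY_0^2<\infty\).
\end{enumerate}
Then \(P\) has a unique invariant law \(\pi\), and \(P^n(s,\cdot)\Rightarrow\pi\) for every \(s\). The stationary process \(((S_t,Y_t))\) is ergodic. There is \(K>0\) such that, with \(\bar m=\pi(m)>0\),
\[
 \pi(x>r)\sim\frac{K}{2\gamma}\,r^{-2\gamma},\qquad
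 \Cov(Y_0,Y_n)\sim\frac{\bar m^2K}{2\gamma\,\Gamma(\gamma+1)}\,(2vn)^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Put \(\nu=2\gamma+2\). For a function \(\varphi\) on \((0,\infty)\), define
\[
 \cA\varphi(s)=\E_s\varphi(X_1)-\varphi(x),\qquad
 \cL\varphi(u)=\frac v2\left(\varphi''(u)-\frac{\nu-1}{u}\varphi'(u)\right).
\]
If \(\varphi\) is \(C^3\), Taylor's formula and (L1) give
\begin{equation}
 |\cA\varphi(s)-\cL\varphi(x)|
 \leq C\Bigl(\frac{|\varphi'(x)|}{x^2}+\frac{|\varphi''(x)|}{x}
 +\sup_{u\geq x_0,\ |u-x|\leq B}|\varphi'''(u)|\Bigr).
 \label{eq:taylor}
\end{equation}
In particular, for each \(a>0\),
\begin{equation}
 \cA x^a=\frac v2a(a-\nu)x^{a-2}+O(x^{a-3}).
 \label{eq:power}
\end{equation}

\step{1}{Existence and moments}
For \(0<a<2\gamma\), equation~\eqref{eq:power} gives \(\cA x^{a+2}\leq-cx^a+C\) with \(c>0\). Summing along the chain shows that the Ces\`aro averages of \(\E_sX_t^a\) are bounded. The Ces\`aro laws are therefore tight, and any limit point \(\pi\) is invariant by the Feller property. By Fatou's lemma, \(\pi(x^a)<\infty\) for every \(a<2\gamma\).

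We also record two bounds on the steps. By (L1), \(\E_s|\Delta|\geq\E_s\Delta^2/B\) and \(\E_s\Delta\to0\) as \(x\to\infty\). Hence \(\E_s\Delta^+\) and \(\E_s\Delta^-\) are bounded away from zero for large \(x\). The function \(s\mapsto\E_s\Delta^+\) is continuous, and it is positive by (L2). By compactness, there are \(\delta>0\) and \(R_0\) such that
\begin{equation}
 \Pr\nolimits_s(\Delta\geq\delta)\geq\delta\quad\text{for all }s,\qquad
 \Pr\nolimits_s(\Delta\leq0)\geq\delta\quad\text{if }x\geq R_0.
 \label{eq:steps}
\end{equation}

\step{2}{Loss of memory}
Fix \(p\) with \(\max(1,\gamma)<p<\gamma+1\). We show that, for every bounded measurable increasing \(f\),
\begin{equation}
 |P^nf(s)-P^nf(s')|\leq C(\sup f-\inf f)\min\Bigl\{1,\frac{x(s)^{2p}+x(s')^{2p}}{n^p}\Bigr\}.
 \label{eq:loss}
\end{equation}
We use the order coupling of \citet{kamihigashi2012} and a polynomial drift argument of the kind in \citet{douc2004}.

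Run independent copies \((S_t)\) and \((S_t')\) from \(s\) and \(s'\), and let \(T=\inf\{t\geq0:S_t\leq S_t'\}\). On pairs with \(s\not\leq s'\), define the killed kernel \(Q\varphi(s,s')=\E[\varphi(S_1,S_1');T>1]\). Put \(H(s,s')=x(s)^{2p}+x(s')^{2p}\). By~\eqref{eq:power}, there is \(R\geq R_0\) such that
\[
 QH\leq H-cH^{1-1/p}+C\mathbf1_{\mathcal K},\qquad
 \mathcal K=\{x(s)\leq R,\ x(s')\leq R\}.
\]
Let \(R'\) correspond to \(R+B\) in (L3), and choose an integer \(N\geq\max(1,R'/\delta)\). Start in \(\mathcal K\). By~\eqref{eq:steps}, with probability at least \(\delta^{2N}\), the first copy has \(N\) increments of at least \(\delta\) while the second stays at or below level \(R+B\). On this event, \(T\leq N\). The function \(G=\sum_{k<N}Q^k1\), which lies in \([1,N]\), therefore satisfies
\[
 QG-G=Q^N1-1\leq-\delta^{2N}\mathbf1_{\mathcal K}.
\]
For a sufficiently large constant \(A\), the function \(\widetilde H=H+AG\) is comparable to \(H\) and satisfies \(Q\widetilde H\leq\widetilde H-pc'\widetilde H^{1-1/p}\) for some \(c'>0\).

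Let \(Z_n=\widetilde H(S_n,S_n')\mathbf1_{\{T>n\}}\). For each \(a\geq0\), the map \(u\mapsto(u^{1/p}+a)^p\) is increasing and concave. Moreover, \((u-pc'u^{1-1/p})^{1/p}\leq u^{1/p}-c'\) whenever the left side is defined. By Jensen's inequality,
\[
 \bigl(Z_{n\wedge T}^{1/p}+c'(n\wedge T)\bigr)^p
\]
is a supermartingale. Hence \(\E T^p\leq CH(s,s')\).

Since \(P^{n-T}f\) is increasing, the strong Markov property gives
\[
 P^nf(s)-P^nf(s')\leq(\sup f-\inf f)\Pr(T>n).
\]
Markov's inequality and symmetry prove~\eqref{eq:loss}.

Integrating~\eqref{eq:loss} over \(s'\) against any invariant law shows that \(P^nf(s)\) converges to the integral of \(f\) under that law. Taking indicators of upper orthants proves uniqueness and weak convergence. The chain \(((S_t,Y_t))\) then has a unique invariant law as well, so it is ergodic.

\step{3}{The stationary tail}
Let \(\chi\) be smooth with compact support in \((0,\infty)\), and put \(I_\chi=\int\chi(u)u^{1-\nu}\,du\). Define
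\[
 \psi(0)=0,\qquad \psi'(u)=u^{\nu-1}\int_u^\infty\chi(y)y^{1-\nu}\,dy,\qquad
 \varphi_r(u)=r^\nu\psi(u/r).
\]
Then \(\psi(u)=I_\chi u^\nu/\nu\) near zero, \(\psi\) is constant for large \(u\), and
\[
 \cL\varphi_r(u)=-\frac v2r^{2\gamma}\chi(u/r).
\]
Since \(\varphi_r\) is bounded, \(\pi(\cA\varphi_r)=0\). For \(k=1,2,3\), we have \(|\varphi_r^{(k)}(u)|\leq Cu^{\nu-k}\) uniformly in \(r\). By~\eqref{eq:taylor}, \(|\cA\varphi_r-\cL\varphi_r|\leq Cx^{2\gamma-1}\), and this bound is \(\pi\)-integrable. For fixed \(s\) and large \(r\), the difference \(\cA\varphi_r-\cL\varphi_r\) equals \((I_\chi/\nu)\cA x^\nu\). Dominated convergence gives
\begin{equation}
 r^{2\gamma}\int\chi(x/r)\,d\pi\longrightarrow K\int\chi(u)u^{-2\gamma-1}\,du,
 \qquad K=\frac{2\pi(\cA x^\nu)}{v\nu}.
 \label{eq:vague}
\end{equation}
Thus \(r^{2\gamma}\) times the law of \(x/r\) converges vaguely on \((0,\infty)\). Summing over dyadic intervals gives
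\begin{equation}
 \pi(x>r)\leq Cr^{-2\gamma},\qquad r>0,
 \label{eq:tail}
\end{equation}
and then \(r^{2\gamma}\pi(x>r)\to K/(2\gamma)\).

It remains to show that \(K>0\). Put \(a=\nu-1/2\). Take a smooth function \(\psi_0\) on \((0,\infty)\) that equals \(u^a\) near zero and is constant for large \(u\). The bounded functions \(r^a\psi_0(u/r)\) have drift \(O(x^{a-2})\), uniformly in \(r\), and \(a-2<2\gamma\). Dominated convergence gives \(\pi(\cA x^a)=0\).

Let \(k(u)=u^\nu-u^a\). By~\eqref{eq:power}, there is \(R>1\) such that \(\cA k>0\) on \(\{x\geq R\}\). The function \(k_+=\max\{k-k(R),0\}\) vanishes on \((0,R]\) and equals \(k-k(R)\) on \([R,\infty)\). Hence \(\cA k_+\geq0\) everywhere and \(\cA k_+\geq\cA k>0\) on \(\{x\geq R\}\). This set has positive \(\pi\)-measure by~\eqref{eq:steps}. Since \(u^\nu-u^a-k_+(u)\) is bounded, \(\pi(\cA x^\nu)=\pi(\cA k_+)>0\).

\step{4}{Descent from a high level}
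Let \(\zeta\) have the gamma distribution with shape \(\gamma+1\) and scale one, and put \(\tau_u=u^2/(2v\zeta)\). We claim that
\begin{equation}
 \frac{x(s_n)}{\sqrt n}\to u\in(0,\infty)
 \quad\Longrightarrow\quad
 P^nm(s_n)\to\bar m\Pr(\tau_u\leq1).
 \label{eq:descent}
\end{equation}
For \(\omega>0\), let \(f_\omega(u)=\E e^{-\omega\tau_u}\). Integration by parts in the gamma density gives
\[
 \E\bigl[(a\zeta^{-2}+\gamma\zeta^{-1})e^{-a/\zeta}\bigr]=\E e^{-a/\zeta},\qquad a>0.
\]
With \(a=\omega u^2/(2v)\), this identity yields \(\cL f_\omega=\omega f_\omega\). The first three derivatives of \(f_\omega\) are bounded away from the origin, and \(f_\omega(0+)=1\).

Fix \(0<\epsilon<u\), start at \(s_n\), and let \(T_{n,\epsilon}=\inf\{t:X_t\leq\epsilon\sqrt n\}\). By~\eqref{eq:taylor}, before this time the process \(e^{-\omega t/n}f_\omega(X_t/\sqrt n)\) has conditional drift \(O(n^{-3/2}e^{-\omega t/n})\). These errors sum to \(O(n^{-1/2})\). Optional stopping and \(|\Delta|\leq B\) give
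\[
 \E e^{-\omega T_{n,\epsilon}/n}\longrightarrow f_\omega(u)/f_\omega(\epsilon).
\]
A diagonal argument over rational \(\omega\) gives \(\epsilon_n\to0\), with \(\epsilon_n\sqrt n\to\infty\), such that \(T_n=T_{n,\epsilon_n}\) satisfies \(T_n/n\Rightarrow\tau_u\). Now
\[
 P^nm(s_n)=\E[m(S_n);T_n>n]+\E[P^{n-T_n}m(S_{T_n});T_n\leq n].
\]
On \(\{T_n>n\}\) we have \(X_n>\epsilon_n\sqrt n\), so the first term tends to zero by (L4). Fix \(s_*\in\cS\) and \(\eta\in(0,1)\). On \(\{T_n\leq(1-\eta)n\}\), bound~\eqref{eq:loss} shows that \(P^{n-T_n}m(S_{T_n})\) differs from \(P^{n-T_n}m(s_*)\) by \(O(\epsilon_n^{2p}\eta^{-p})\). The latter quantity tends to \(\bar m\) uniformly on this event. Since \(\tau_u\) has no atoms, letting \(\eta\downarrow0\) proves~\eqref{eq:descent}.

\step{5}{The covariance}
Under the stationary law, \(\E(Y_0-\bar m)=0\). Hence
\[
 \Cov(Y_0,Y_{n+1})=\pi(\Psi_n),\qquad
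 \Psi_n(s)=\E_s\bigl[(Y_0-\bar m)(P^nm(S_1)-P^nm(s_*))\bigr].
\]
By~\eqref{eq:loss} and (L4), \(|\Psi_n|\leq C\min\{1,(x^2/n)^p\}\). Together with~\eqref{eq:tail} and \(p>\gamma\), this bounds the contribution of \(\{x/\sqrt n\notin[\eta,1/\eta]\}\) to \(n^\gamma\pi(\Psi_n)\) by \(C(\eta^{2p-2\gamma}+\eta^{2\gamma})\).

The limit in~\eqref{eq:descent} is continuous in \(u\) and holds along every sequence, so it is uniform for \(u\) in compact subsets of \((0,\infty)\). Since \(|\Delta|\leq B\) and \(m(s)\to0\) as \(x\to\infty\), it follows that
\[
 \Psi_n(s)-\bar m^2\Pr(\tau_{x/\sqrt n}>1)\longrightarrow0
\]
uniformly on \(\{\eta\leq x/\sqrt n\leq1/\eta\}\). Apply~\eqref{eq:vague} with \(r=\sqrt n\), and then let \(\eta\downarrow0\). We obtain
\[
 n^\gamma\Cov(Y_0,Y_{n+1})\longrightarrow
 \bar m^2K\int_0^\infty\Pr(\tau_u>1)u^{-2\gamma-1}\,du
 =\frac{\bar m^2K}{2\gamma}\,\E(2v\zeta)^{-\gamma}.
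\]
Finally, \(\E\zeta^{-\gamma}=1/\Gamma(\gamma+1)\).
\end{proof}

In our applications, the law of \((Y_0,\dots,Y_k)\) depends continuously on the initial state. The weak convergence in Lemma~\ref{lem:lamperti} therefore gives convergence of the finite-dimensional distributions of the outputs.

\begin{lemma}
\label{lem:information}
If \((Y_t)\) is stationary with values in \(\{-1,1\}\), has positive variance, and has nonzero autocorrelations \(\rho(j)\to0\) for large \(j\), then \(I(Y_0;Y_j)\sim\rho(j)^2/2\).
\end{lemma}

\begin{proof}
Let \(p_a=\Pr(Y_0=a)\). Then \(\Pr(Y_0=a,Y_j=a')=p_ap_{a'}+aa'p_1p_{-1}\rho(j)\). A second-order expansion of the relative entropy gives
\[
 I(Y_0;Y_j)\sim\frac12\sum_{a,a'}\frac{(p_1p_{-1}\rho(j))^2}{p_ap_{a'}}=\frac{\rho(j)^2}2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

\begin{proof}
For \(y=\pm1\), we have \(\cosh^2u=4/3\) and
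\[
 \tanh(z-uy)+\tanh(uy)=\frac{\sinh z}{\cosh(z-uy)\cosh u}
 =\frac34\cdot\frac{\tanh z}{1-(y/2)\tanh z}.
\]
This proves~\eqref{eq:reciprocal}. It also shows that the Markov chain \((z_t)\) enters \(\cS=(0,2]\) in one step from any positive value and remains there. Take \(x=1/z\). Then \(\Delta=\coth z-1/z-Y_0/2\) is bounded, and \(m(z)=\tanh(\theta z)\). Hence
\[
 \E_z\Delta=-\Bigl(\frac\theta2-\frac13\Bigr)z+O(z^3),\qquad
 \E_z\Delta^2=\frac14+O(z).
\]
Since \(\theta/2-1/3=(\gamma+1/2)/4\), condition (L1) holds with \(v=1/4\). The token \(-1\) gives \(\Delta>0\), which is (L2). The new value of \(z\) is increasing in both \(z\) and \(Y_0\), and the probability of the token \(1\) is increasing in \(z\). This gives (L3), and (L4) is immediate.

Lemmas~\ref{lem:lamperti} and~\ref{lem:information} now apply. The hidden state \(h_{t+1}\) is a function of \((z_t,Y_t)\), so stationarity, uniqueness and ergodicity pass to the network.
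\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}
\label{app:constructions}

Write \(\E^a\) for expectation under the law of an output \(Y\) given \(g(h)=a\). If \(\varphi\) and its first two derivatives are bounded, then
\begin{equation}
 \E^a\varphi(Y)=\E^0\varphi(Y)+aJ\varphi+O(a^2).
 \label{eq:response}
\end{equation}
Here \(J\varphi=\E\varphi'(\varepsilon_0)\) for additive output and \(J\varphi=(\varphi(1)-\varphi(-1))/2\) for binary output. By symmetry, \(\E^0\varphi=0\) for odd \(\varphi\), and \(J\varphi=0\) for even \(\varphi\). If \(\varphi\) is odd and positive on \((0,\infty)\), then \(J\varphi>0\). For additive output, this follows because the noise law is a mixture of uniform laws on intervals \([-r,r]\), under which \(\varphi'\) has mean \(\varphi(r)/r\).

Each construction has a small parameter \(\lambda>0\), a constant \(\ell\in\{1/2,1\}\), and a function \(\xi\) with \(\E^0\xi=0\) and \(J\xi>0\). We set
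\begin{equation}
 v=\ell^2\lambda^2\E^0\xi^2>0,\qquad
 \theta=\frac{1/3+(\gamma+3/2)v/\ell}{\lambda J\xi}.
 \label{eq:theta}
\end{equation}
Since \(\gamma\) and the output law are fixed, \(\theta=O(1/\lambda)\) as \(\lambda\downarrow0\). The following lemma reduces (L1) to a local expansion. Primes on state variables denote their values after one step.

\begin{lemma}
\label{lem:local}
Fix \(\lambda\). Let \(z\) be a positive bounded function of the state such that \(z'\geq z/2\) and
\begin{equation}
 z'-z=\ell\lambda\xi(Y_0)z^2+O(z^3),\qquad
 \E_s(z'-z)=\ell\bigl(\theta\lambda J\xi-\tfrac13\bigr)z^3+O(z^4).
 \label{eq:local}
\end{equation}
Suppose that \(\xi\) and its first two derivatives are bounded and that \(g(h)=O(z)\). Then \(x=1/z\) satisfies (L1).
\end{lemma}

\begin{proof}
Put \(D=z'-z\). By \eqref{eq:response}--\eqref{eq:local}, we have \(D=O(z^2)\), \(\E_sD=(\gamma+3/2)vz^3+O(z^4)\) and \(\E_sD^2=vz^4+O(z^5)\). The claim follows from
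\[
 \Delta=-\frac D{z^2}+\frac{D^2}{z^3}-\frac{D^3}{z^3z'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We verify (L1)--(L4) for each architecture. Lemmas~\ref{lem:lamperti} and~\ref{lem:information} then give all the assertions.

\step{1}{The RNN and the GRU}
Put
\[
 z=h_1+\lambda(2h_2-h_3-h_4),\qquad g(h)=\theta z,\qquad
 \mathsf H(z,y)=\tanh\bigl(z,\ y,\ y+z,\ y-z\bigr).
\]
The RNN is \(h'=\mathsf H(z,Y)\). For the GRU, set all gate weights to zero, so that both gates equal \(1/2\), and double the recurrent matrix. This gives \(h'=(h+\mathsf H(z,Y))/2\). With \(\ell=1\) for the RNN and \(\ell=1/2\) for the GRU,
\[
 z'=\Phi(z,Y),\qquad \Phi(z,y)=z+\ell\bigl[\tanh z-z+\lambda D(z,y)\bigr],
\]
where
\[
 D(z,y)=2\tanh y-\tanh(y+z)-\tanh(y-z)
 =\frac{2\tanh y\,\sech^2y\,\tanh^2z}{1-\tanh^2y\,\tanh^2z}.
\]
The function \(D\) has the sign of \(y\) and satisfies \(|D|\leq2z^2\). Put \(\xi(y)=2\tanh y\,\sech^2y\), which is odd and positive on \((0,\infty)\). Uniformly in \(y\) and \(0\leq z\leq1\),
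\[
 D=\xi(y)z^2+O(z^4),\qquad \partial_zD=O(z),\qquad \partial_yD=O(z^2).
\]

Take \(\cS=(0,7\lambda]\) and \(x=1/z\), with \(\lambda\) small. On \([0,7\lambda]\), we have \(\partial_z\Phi=1+O(\lambda^2)\) and \(\theta\,\partial_y\Phi=O(\lambda^2)\). At \(z=7\lambda\),
\[
 \tanh z-z+\lambda D\leq-\lambda z^2/3+O(\lambda^5)<0.
\]
Since \(\Phi(0,y)=0\), the set \(\cS\) is invariant and \(z'\geq z/2\) on it. The expansion
\[
 z'-z=\ell\bigl(\lambda\xi(Y)z^2-z^3/3\bigr)+O(z^4)
\]
and~\eqref{eq:response} give~\eqref{eq:local}, and hence (L1). A negative output gives \(z'<z\), which proves (L2).

For additive output, \(z\mapsto\Phi(z,\theta z+\varepsilon)\) is increasing for every \(\varepsilon\). For binary output, \(\Phi\) is increasing in \(z\), \(\Phi(z,1)\geq\Phi(z,-1)\), and the probability of the token \(1\) is increasing in \(z\). In both cases (L3) holds. Condition (L4) holds because \(m(z)\) is \(\theta z\) or \(\tanh(\theta z)\).

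The stationary process \(((z_t,Y_t))\) yields a stationary ergodic solution of the network. For the RNN, set \(h_{t+1}=\mathsf H(z_t,Y_t)\). For the GRU, set
\[
 h_{t+1}=\sum_{k\geq0}2^{-k-1}\mathsf H(z_{t-k},Y_{t-k}).
\]
The linear combination of this vector that defines \(z\) equals \(z_{t+1}\), because both are bounded solutions of the same stable linear recursion. Part~(c) holds on \(\{h\in(-1,1)^4:0<z<7\lambda\}\).

\step{2}{The LSTM and its invariant set}
Write \(\eta=2h\), and put
\[
 \kappa=\frac1{2\E^0\sigma'(Y)}>2,\qquad
 \xi(y)=\sigma(y)-\kappa\sigma'(y)=\sigma(y)\bigl(1-\kappa\sigma(-y)\bigr),\qquad \ell=1.
\]
Then \(\E^0\xi=0\) and \(J\xi=J(\sigma-1/2)>0\). Take the gates \(f=\sigma(-Y-\kappa\lambda\eta)\), \(i=\sigma(Y)\) and \(o=\sigma(2\lambda\eta)\), the candidate value \(\tanh\eta\), and \(g(h)=\theta\eta\). With input \(y\), the update is
\begin{equation}
 c'=\sigma(-y-\kappa\lambda\eta)\,c+\sigma(y)\tanh\eta,\qquad
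 \eta'=\bigl(1+\tanh(\lambda\eta)\bigr)\tanh c'.
 \label{eq:cell}
\end{equation}
Let \(c_*=2\) for additive output and \(c_*=1\) for binary output. Define
\[
 \cS=\Bigl\{(c,\eta):0<c\leq c_*\lambda,\ \ \bigl|\eta-c-\lambda c^2+\tfrac13c^3\bigr|\leq\lambda c^3\Bigr\},
 \qquad z=\frac{c+\eta}2,\qquad x=\frac1z.
\]
For small \(\lambda\), this set has nonempty interior, and \(x\) has compact sublevel sets on it. In Steps~2 and~3, the error terms are uniform in \(y\), in the state and in small \(\lambda\).

On \(\cS\), we have \(\eta=c+O(\lambda c^2)\) and \(\tanh\eta-c=\lambda c^2-\frac23c^3+O(\lambda c^3)\). Since \(|\sigma''|\leq\sigma'\), we also have \(\sigma'(y+t)=\sigma'(y)(1+O(t))\) for \(|t|\leq1\). Using
\begin{equation}
 c'-c=\sigma(y)(\tanh\eta-c)+\bigl[\sigma(-y-\kappa\lambda\eta)-\sigma(-y)\bigr]c,
 \label{eq:cell-increment}
\end{equation}
we obtain
\begin{equation}
 c'-c=\sigma(y)\Bigl[\lambda c^2\bigl(1-\kappa\sigma(-y)\bigr)-\tfrac23c^3+O(\lambda c^3)\Bigr].
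 \label{eq:cell-expansion}
\end{equation}
In particular, \(c'=c+O(\lambda c^2)>0\) and \(\eta=c'+O(\lambda c^2)\). The second equation in~\eqref{eq:cell} then gives
\[
 \eta'=c'+\lambda c'^2-\tfrac13c'^3+O(\lambda^2c^3).
\]
The second constraint in \(\cS\) is therefore preserved for small \(\lambda\).

For the first constraint, note that \(1-\kappa\sigma(-y)<1\) for all \(y\). For binary output, \(\kappa\sigma(-1)=1/(2\sigma(1))\), so \(1-\kappa\sigma(-y)<1/2\) for \(y=\pm1\). In either case, this factor is less than \(c_*/2\). If \(c\geq0.9c_*\lambda\), the bracket in~\eqref{eq:cell-expansion} is at most \(-0.1c_*\lambda c^2+O(\lambda^2c^2)\), so \(c'<c\). Otherwise, \(c'\leq0.9c_*\lambda+O(\lambda^3)\). Thus \(\cS\) is invariant, and \(z'\geq z/2\) on it.

\step{3}{Conditions (L2)--(L4) for the LSTM}
Put \(e=\eta-c\), so that \(z'-z=c'-c+(e'-e)/2\). Both the old and the new state lie in \(\cS\), which gives \(e'-e=O(\lambda^2c^2)\). For \(y\in[-2,-1]\), we have \(1-\kappa\sigma(-y)\leq1-2\sigma(1)<0\). By~\eqref{eq:cell-expansion}, \(c'-c\leq-\delta\lambda c^2\) for some \(\delta>0\) independent of \(\lambda\). Hence \(z'<z\) for these inputs, which have positive probability. This proves (L2).

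For (L3), consider the convex set
\[
 \mathcal C=\{(c,\eta)\in[0,3\lambda]^2:|\eta-c|\leq\lambda^2\},
\]
which contains \(\cS\). On \(\mathcal C\), differentiation of~\eqref{eq:cell} gives \(\partial_cc'>0\) and
\begin{align*}
 \partial_\eta c'&=\sigma(y)\sech^2\eta-\kappa\lambda c\,\sigma'(y+\kappa\lambda\eta)
 =\sigma(y)\bigl(1+O(\lambda^2)\bigr),\\
 \partial_yc'&=\sigma'(y)\tanh\eta-c\,\sigma'(y+\kappa\lambda\eta)
 =\sigma(y)\,O(\lambda^2).
\end{align*}
Since \(\theta=O(1/\lambda)\), the value \(c'\) is increasing in \((c,\eta)\) on \(\mathcal C\), both for fixed \(y\) and for \(y=\theta\eta+\varepsilon\) with fixed \(\varepsilon\). Also, \(\eta'\) is increasing in \((\eta,c')\). This gives monotonicity of \(P\) for additive output.

For binary output, \(\sigma'(1)=\sigma'(-1)\) and \(c\leq\lambda\). Equation~\eqref{eq:cell-expansion} therefore gives
\[
 c'\big|_{y=1}-c'\big|_{y=-1}
 =\bigl(\sigma(1)-\sigma(-1)\bigr)\bigl(\lambda c^2-\tfrac23c^3\bigr)+O(\lambda c^3)>0.
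\]
The probability of the token \(1\) is increasing in \(\eta\), so \(P\) is again monotone. Both \(c\) and \(\eta\) lie between \(z/2\) and \(2z\), which gives the second part of (L3). Condition (L4) holds because \(m\) is \(\theta\eta\) or \(\tanh(\theta\eta)\).

\step{4}{Condition (L1) for the LSTM}
Now fix \(\lambda\) so small that Steps~2 and~3 apply, and allow constants to depend on it. On \(\cS\), we have \(e=\lambda c^2+O(c^3)\). Expanding \eqref{eq:cell-increment} and~\eqref{eq:cell} one order further gives
\begin{align*}
 c'-c&=\sigma(y)\bigl(e-\tfrac13c^3\bigr)-\kappa\lambda\sigma'(y)c\eta-\tfrac12\kappa^2\lambda^2\sigma''(y)c^3+O(c^4),\\
 e'&=\lambda\eta c'-\tfrac13c^3+O(c^4)
 =\lambda c\eta+\lambda^2\xi(y)c^3-\tfrac13c^3+O(c^4).
\end{align*}
Consequently,
\begin{align*}
 z'-z={}&\bigl(\sigma(y)-\tfrac12\bigr)e+\bigl(\tfrac12-\kappa\sigma'(y)\bigr)\lambda c\eta
 -\bigl(\tfrac13\sigma(y)+\tfrac16\bigr)c^3\\
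 &+\tfrac12\lambda^2\bigl(\xi(y)-\kappa^2\sigma''(y)\bigr)c^3+O(c^4).
\end{align*}
Since \(c=z+O(z^2)\), this gives the first expansion in~\eqref{eq:local}.

For the second, apply~\eqref{eq:response} with \(a=\theta\eta\) to each term. The function \(\sigma-1/2\) is odd, so the first term has mean \(\theta\lambda(J\xi)c^3+O(c^4)\). The function \(1/2-\kappa\sigma'\) is even and has mean zero under \(\E^0\), so the second term has mean \(O(c^4)\). The third term has mean \(-c^3/3+O(c^4)\). The fourth has mean \(O(c^4)\), because \(\E^0\xi=\E^0\sigma''=0\). Thus
\[
 \E_s(z'-z)=\bigl(\theta\lambda J\xi-\tfrac13\bigr)z^3+O(z^4),
\]
and Lemma~\ref{lem:local} gives (L1). Part~(c) holds on the interior of \(\cS\).
\end{proof}

\end{document}
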